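# A short construction of a compact countable dense homogeneous space without Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Gutiérrez proved that, under the Continuum Hypothesis, there is a first countable, hereditarily separable, zero-dimensional compact Hausdorff space of uncountable weight that is countable dense homogeneous and contains no copy of the Cantor set. We give a short, self-contained proof. The space we obtain is also perfectly normal, and all its metrizable subspaces are countable.

## 1. Introduction

A separable space is *countable dense homogeneous* (CDH) if, for any two countable dense subsets $D$ and $E$, some autohomeomorphism maps $D$ onto $E$.

Arhangel'skii and van Mill [1] used the Continuum Hypothesis (CH) to construct a hereditarily separable, hereditarily Lindelöf, compact CDH space of uncountable weight. Hernández-Gutiérrez, Hrušák and van Mill [4] found a non-metrizable compact CDH space in ZFC. These spaces contain Cantor sets. As reported in [3], Hrušák used $\diamondsuit$ to obtain a compact CDH space with no isolated points and no Cantor sets. Hernández-Gutiérrez [3, Theorem 1.2] then proved the CH theorem quoted in the abstract. His is the only earlier proof from CH that I know of. (All references to [3] are to its arXiv version.)

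We prove his theorem in a slightly stronger form.

**Theorem.** *Assume CH. There is a compact Hausdorff topology on $X=2^\omega\times\{0,1\}$ in which $X$ is zero-dimensional, first countable, hereditarily separable, perfectly normal and CDH, has no isolated points, and has no uncountable metrizable subspace. In particular, $X$ has uncountable weight and contains no copy of the Cantor set.*

We keep the general strategy of [3], which builds on [1]. In $\omega_1$ steps, one adds homeomorphisms to a countable group and splits the points of its free orbits in two. Three changes make the proof short.

1. **A weaker extension lemma suffices.** The hard part of [3] is its Section 4, which extends a group whose non-identity elements have finitely many fixed points. It uses normal forms for words and nested inductions over subwords. We only require the action to be free outside a countable set. A shortest word violating this requirement traces a simple cycle, and such cycles are excluded by a single kind of local perturbation.

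2. **Every point is split.** The underlying set is therefore known in advance, and we only enlarge an algebra of its subsets and a group of its permutations. No inverse system is needed. (For similar split Cantor sets, see [2].)

3. **Cantor sets need no separate treatment.** We preserve the closures of countable sets, a standard device in CH constructions (compare [5]). This gives both hereditary separability and the absence of Cantor sets. It also avoids an incorrect auxiliary lemma in [3]; see the final remark.

### Notation and standard facts

Let $C=2^\omega$. A *cylinder* is the set of all extensions of a finite binary sequence. Two cylinders that meet are nested. A subset of $C$ is *perfect* if it is closed and has no isolated points; it may be empty. Nonempty perfect sets are uncountable. We use two other textbook facts.

- **Brouwer's theorem.** A nonempty compact Hausdorff space with a countable clopen base and no isolated points is homeomorphic to $C$. Since $C$ is homogeneous, it follows that for clopen $W,W'\subseteq C$ and points $a\in W$, $b\in W'$, some homeomorphism $W\to W'$ sends $a$ to $b$.

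- The group $\mathcal H$ of homeomorphisms of $C$ is complete in the metric
$$\sup_x d(f(x),g(x))+\sup_x d(f^{-1}(x),g^{-1}(x)),$$
where $d$ is a compatible metric on $C$. The maps $(h,x)\mapsto h^{\pm1}(x)$ are continuous.

## 2. Extending a group that acts freely outside a countable set

Given a group $G\le\mathcal H$, a *letter* is an element of $G\setminus\{1\}$ or one of two symbols $t,t^{-1}$. A *word* is a finite, possibly empty, string of letters. It is *reduced* if no two adjacent letters both belong to $G$, and $t$ is never adjacent to $t^{-1}$. Substituting $h\in\mathcal H$ for $t$ in a word $w$ gives a homeomorphism $w(h)$.

**Lemma 1.** *Let $M\subseteq C$ be countable. Let $G\le\mathcal H$ be a countable group that leaves $M$ invariant and acts freely on $C\setminus M$. Suppose that $D,E\subseteq M$ and that $D$, $E$, $M\setminus D$ and $M\setminus E$ are dense. Then there is $h\in\mathcal H$ such that $h[M]=M$, $h[D]=E$, and for every nonempty reduced word $w$, all fixed points of $w(h)$ lie in $M$.*

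**Proof.** To *adjust $h$ on* a clopen set $K$ is to replace $h$ by a homeomorphism that agrees with it outside $K$. This does not change $h[K]$. Our adjustments will take finitely many disjoint clopen sets $W\subseteq K$ and replace each $h|W$ by another homeomorphism $W\to h[W]$. By uniform continuity, such an adjustment is as small as we wish if the sets $W$ have small enough diameter.

*Step 1: removing detours.* A word $v=s_n\cdots s_1$ and a point $x_0$ determine an *$h$-walk* $x_0,\dots,x_n$, where $x_i=s_i(h)(x_{i-1})$. We say that a $t$-step from $z$ to $h(z)$, or a $t^{-1}$-step from $h(z)$ to $z$, *uses* the point $z$. Steps by elements of $G$ use no points. For clopen $U\subseteq C$, put
$$Z_{v,U}(h)=\{x\in U:\text{ the $h$-walk along $v$ from $x$ ends at $h(x)$ and uses no point of }U\}.$$

**Claim.** *For clopen $K$, the condition $Z_{v,U}(h)\cap K=\emptyset$ defines an open subset of $\mathcal H$. Every $h$ can be made to satisfy it by an arbitrarily small adjustment on $K$.*

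The points of the walk depend continuously on $(h,x)$, and $U$ is clopen. Hence $\{(h,x):x\in Z_{v,U}(h)\}$ is closed. Since $K$ is compact, the first assertion follows.

For the second, put $f=v(h)$ and partition $K\cap U$ into finitely many small clopen sets $W$. We define an adjustment $h'$ of $h$ on $K\cap U$. If $h[W]\cap f[W]=\emptyset$, let $h'=h$ on $W$. Otherwise choose a clopen set $V$ such that both $V$ and its complement meet $h[W]\cap f[W]$. Let $h'$ map
$$W\cap f^{-1}[V]\ \text{ onto }\ h[W]\setminus V,\qquad W\setminus f^{-1}[V]\ \text{ onto }\ h[W]\cap V$$
homeomorphically. This is possible because all four sets are nonempty and clopen.

Now $h'(x)\ne f(x)$ for every $x\in K\cap U$. If the $h'$-walk along $v$ from such an $x$ uses no point of $U$, then it coincides with the $h$-walk. So it ends at $f(x)$, not at $h'(x)$. This proves the Claim.

*Step 2: back and forth.* There are countably many pairs $(v,U)$, so list the maps $Z_{v,U}$ as $Z_0,Z_1,\dots$. Fix an enumeration of $M$. Call $(a,b)\in M\times M$ *matched* if $a\in D\Leftrightarrow b\in E$.

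We choose matched pairs $(a_k,b_k)$, homeomorphisms $h_k$ with $h_k(a_i)=b_i$ for $i<k$, and closed neighbourhoods $O_k$ of $h_k$. Start with $h_0=1$ and $O_0=\mathcal H$. Given $h_k$ and $O_k$, proceed as follows.

- If $k$ is even, let $a_k$ be the first point of $M\setminus\{a_i:i<k\}$, and put $p=a_k$.
- If $k$ is odd, let $b_k$ be the first point of $M\setminus\{b_i:i<k\}$, and put $p=h_k^{-1}(b_k)$.

Let $K_k$ be the largest cylinder that contains $p$ and none of the points $a_i$, $i<k$. Applying the Claim $k+1$ times, adjust $h_k$ on $K_k$ to a map $h'$ in the open set
$$O_k'=\{g\in\operatorname{int}O_k:\ Z_j(g)\cap K_k=\emptyset\text{ for all }j\le k\}.$$

Next take a clopen set $W\subseteq K_k$ with $a_k\in W$ if $k$ is even, or with $b_k\in h'[W]$ if $k$ is odd. By density, we can choose the missing point so that $(a_k,b_k)\in W\times h'[W]$ is matched. Obtain $h_{k+1}$ by replacing $h'|W$ with a homeomorphism $W\to h'[W]$ that sends $a_k$ to $b_k$. We take $W$ small enough to ensure $h_{k+1}\in O_k'$. Finally, let $O_{k+1}\subseteq O_k'$ be a closed neighbourhood of $h_{k+1}$ of diameter at most $2^{-k}$.

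The maps $h_k$ converge to some $h\in\bigcap_k O_k$, and $h(a_k)=b_k$ for all $k$. Both sequences $(a_k)$ and $(b_k)$ exhaust $M$, so $h[M]=M$ and $h[D]=E$. Moreover,
$$Z_j(h)\subseteq M\quad\text{for every }j.\tag{1}$$
Indeed, let $x\notin M$. Take a cylinder $V\ni x$ that misses $a_0,\dots,a_{j-1}$, and let $k$ be least with $a_k\in V$. Then $k\ge j$. The cylinders $V$ and $K_k$ both contain $a_k$, so the maximality of $K_k$ gives $V\subseteq K_k$. Thus $x\in K_k$. Since $h\in O_k'$, we have $x\notin Z_j(h)$.

*Step 3: a shortest bad word gives a detour.* Suppose the conclusion fails. Let $w$ be a shortest nonempty reduced word such that $w(h)$ fixes some point $x_0\notin M$. The corresponding walk $x_0,\dots,x_n=x_0$ avoids the invariant set $M$. The points $x_0,\dots,x_{n-1}$ are distinct, since otherwise a proper nonempty subword would have a fixed point outside $M$.

As $G$ acts freely outside $M$, the word $w$ contains $t$ or $t^{-1}$. So some step uses a point $z\notin M$. No other step uses $z$. Indeed, two such steps would start at different points, so one would be a $t$-step from $z$ to $h(z)$ and the other a $t^{-1}$-step back. Since $x_0,\dots,x_{n-1}$ are distinct, this forces $n=2$, and then $w$ is not reduced.

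The other $n-1$ steps of the cycle, reversed if necessary, form a walk from $z$ to $h(z)$ along some word $v$. Reversing a walk does not change the points it uses, so this walk does not use $z$. Choose a clopen $U\ni z$ that misses the finitely many points it does use. Then $z\in Z_{v,U}(h)$, contradicting (1). ∎

## 3. Splitting points

Let $X=C\times\{0,1\}$, and let $\pi:X\to C$ be the projection. Write $\widehat S=\pi^{-1}[S]$ for $S\subseteq C$, and $\widehat x$ for the fibre over a point $x$. Two sets $A,B\subseteq X$ *agree near* $x\in C$ if $A\cap\widehat U=B\cap\widehat U$ for some neighbourhood $U$ of $x$.

An algebra $\mathcal B$ of subsets of $X$ is *good* if

- $\widehat U\in\mathcal B$ for every clopen $U\subseteq C$, and
- $\pi[B]$ is perfect for every $B\in\mathcal B$.

Let $X_{\mathcal B}$ denote $X$ with the topology that has $\mathcal B$ as a base. A point $x\in C$, or its fibre, is *split* if some member of $\mathcal B$ contains exactly one point of $\widehat x$. Let $N(\mathcal B)\subseteq C$ be the set of split points.

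Suppose $\mathcal B$ is good, $A,B\in\mathcal B$ and $A\cap\widehat x\subseteq B$. Then $x$ lies outside the closed set $\pi[A\setminus B]$, so $A\cap\widehat U\subseteq B$ for some clopen $U\ni x$. This has two consequences.

**(A)** *$X_{\mathcal B}$ is first countable.* If $x$ is unsplit, the sets $\widehat U$, with $U\ni x$ clopen, form a local base at both points of $\widehat x$. In particular, every member of $\mathcal B$ then agrees near $x$ with $\emptyset$ or $X$. If instead $A\cap\widehat x=\{p\}$ for some $A\in\mathcal B$, the sets $A\cap\widehat U$ form a local base at $p$.

**(B)** *$X_{\mathcal B}$ is compact.* In a cover by members of $\mathcal B$, each fibre $\widehat x$ is covered by at most two members. Their union contains $\widehat U$ for some clopen $U\ni x$, and finitely many of these sets $U$ cover $C$.

**Definition.** A *stage* is a pair $(\mathcal B,G)$ such that:

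- $\mathcal B$ is a countable good algebra and $N(\mathcal B)$ is countable;
- $G$ is a countable group of permutations of $X$ that preserve $\mathcal B$;
- no $g\in G\setminus\{1\}$ maps an unsplit fibre onto itself.

The unsplit fibres are exactly the two-point sets not separated by $\mathcal B$. Hence $G$ permutes them and leaves $\widehat{N(\mathcal B)}$ invariant. The formula $g[\widehat x]=\widehat{gx}$ thus defines a free action of $G$ on $C\setminus N(\mathcal B)$.

The union of a chain of good algebras is good, and the union of a countable increasing chain of stages is a stage. If a set has the same closure for all algebras in a chain, it has that closure for their union.

**Lemma 2.** *Let $(\mathcal B,G)$ be a stage, let $T\subseteq C$ be countable, and let $\mathcal Q$ be a countable family of subsets of $\widehat{N(\mathcal B)}$. There is a stage $(\mathcal B',G)$ such that $\mathcal B\subseteq\mathcal B'$, $T\subseteq N(\mathcal B')$, and each $Q\in\mathcal Q$ has the same closure in $X_{\mathcal B'}$ as in $X_{\mathcal B}$.*

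**Proof.** By iterating and taking a union, it suffices to treat $T=\{y\}$ with $y$ unsplit. Enlarging $\mathcal Q$, we may assume that it is $G$-invariant.

Consider those $Q\in\mathcal Q$ whose closure meets $\widehat y$. For each of them, $y\in\overline{\pi[Q]}\setminus\pi[Q]$. We can therefore choose a clopen local base $C=U_0\supsetneq U_1\supsetneq\cdots$ at $y$ such that each of these sets $Q$ meets all but finitely many of the rings
$$R_n=\widehat{U_n}\setminus\widehat{U_{n+1}}.$$
To do so, list these sets and take $U_{n+1}$ so small that $R_n$ meets the first $n$ of them.

Partition $X$ into the two sets
$$A_i=\{(y,i)\}\cup\bigcup_{n\equiv i\ (\mathrm{mod}\ 2)}R_n\qquad(i=0,1).$$
Let $\mathcal B'$ be the algebra generated by $\mathcal B$ and all $g[A_0]$, $g\in G$. It is countable and $G$-invariant.

Each $g\in G$ is a homeomorphism of $X_{\mathcal B}$. So by (A), every neighbourhood of $gy$ contains $\pi[g[\widehat{U_n}]]$ for all large $n$. Thus $\pi[g[A_i]]$ consists of $gy$ and a sequence of nonempty perfect sets converging to $gy$, and is therefore perfect. Also, near any $x\neq gy$, the set $g[A_0]$ agrees with $g[A_0\setminus\widehat{U_n}]\in\mathcal B$ for large $n$. It follows that, for every $B\in\mathcal B'$:

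- **(i)** if $x\notin Gy$, then $B$ agrees near $x$ with a member of $\mathcal B$;
- **(ii)** if $x=gy$, then $B$ agrees near $x$ with one of $\emptyset$, $X$, $g[A_0]$, $g[A_1]$.

For (ii), note that $g$ is unique because the action is free. Every generator other than $g[A_0]$ therefore agrees near $x$ with a member of $\mathcal B$, hence with $\emptyset$ or $X$ by (A).

Being a perfect subset of $C$ can be checked near each point of $C$. So (i) and (ii) show that $\mathcal B'$ is good. Moreover, $N(\mathcal B')=N(\mathcal B)\cup Gy$. Hence $(\mathcal B',G)$ is a stage.

Finally, let $p$ lie in the $X_{\mathcal B}$-closure of $Q\in\mathcal Q$, and let $p\in B\in\mathcal B'$. We must show that $B$ meets $Q$. If $\pi(p)\notin Gy$, this follows from (i). Otherwise, by the invariance of $\mathcal B$, $\mathcal B'$ and $\mathcal Q$, we may assume that $p=(y,i)$. By (ii), $B$ then contains $R_n$ for all large $n\equiv i\pmod 2$, so it meets $Q$. ∎

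We next restate Lemma 1 for stages.

**Lemma 3.** *Let $(\mathcal B,G)$ be a stage and put $M=\widehat{N(\mathcal B)}$. Suppose that $D,E\subseteq M$ and that $D$, $E$, $M\setminus D$ and $M\setminus E$ are dense in $X_{\mathcal B}$. Then there is a stage $(\mathcal B,G')$ with $G\subseteq G'$ such that some member of $G'$ maps $D$ onto $E$.*

**Proof.** Let $q:X_{\mathcal B}\to L$ be the quotient map that collapses each unsplit fibre to a point. Identify $M$ with $q[M]$. The sets $q[B]$, $B\in\mathcal B$, form a countable clopen base of $L$ that separates points and whose nonempty members are infinite. By (B) and Brouwer's theorem, $L$ is a Cantor set. By compactness, $\mathcal B$ consists exactly of the preimages of the clopen subsets of $L$.

The group $G$ acts on $L$ by homeomorphisms, preserving $M$. The action is free on $L\setminus M$, and in particular faithful. Let $h:L\to L$ be given by Lemma 1. Since $h[M]=M$, there is a permutation $\tilde h$ of $X$ with $q\circ\tilde h=h\circ q$. It preserves $\mathcal B$ and maps $D$ onto $E$.

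Put $G'=\langle G,\tilde h\rangle$. Each non-identity element of $G'$ is represented by a nonempty reduced word $w$ and induces $w(h)$ on $L$. It therefore maps no unsplit fibre onto itself. ∎

## 4. Proof of the Theorem

By CH, list all pairs of countable subsets of $X$ as $(D_\alpha,E_\alpha)$, $\alpha<\omega_1$. We build an increasing chain of stages $(\mathcal B_\alpha,G_\alpha)$, $\alpha<\omega_1$, and write $X_\alpha=X_{\mathcal B_\alpha}$ and $N_\alpha=N(\mathcal B_\alpha)$. Start with
$$\mathcal B_0=\{\widehat U:U\subseteq C\text{ clopen}\},\qquad G_0=\{1\},$$
and take unions at limit ordinals.

Given $(\mathcal B_\alpha,G_\alpha)$, choose a countable dense set $S\subseteq C$ disjoint from $\pi[D_\alpha\cup E_\alpha]$. Obtain $\mathcal B_{\alpha+1}$ from Lemma 2 with
$$T=S\cup\pi[D_\alpha\cup E_\alpha],\qquad \mathcal Q=\{D_\beta:\beta<\alpha\}.$$
The lemma applies because $\pi[D_\beta]\subseteq N_{\beta+1}\subseteq N_\alpha$ for $\beta<\alpha$.

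Every nonempty member of $\mathcal B_{\alpha+1}$ has uncountable projection. So it contains an unsplit fibre and hence, by (A), a set $\widehat U$ with $U$ nonempty and clopen. Thus $\widehat S$ is dense in $X_{\alpha+1}$, and it is contained in $\widehat{N_{\alpha+1}}\setminus(D_\alpha\cup E_\alpha)$. If $D_\alpha$ and $E_\alpha$ are dense in $X_{\alpha+1}$, Lemma 3 therefore gives a group $G_{\alpha+1}\supseteq G_\alpha$ with a member that maps $D_\alpha$ onto $E_\alpha$. Otherwise let $G_{\alpha+1}=G_\alpha$.

Give $X$ the topology whose base is the good algebra $\mathcal B=\bigcup_{\alpha<\omega_1}\mathcal B_\alpha$. Every point of $C$ is eventually split, so $X$ is Hausdorff and zero-dimensional. It is first countable by (A) and compact by (B). It has no isolated points because $\mathcal B$ is good.

By induction, $D_\beta$ has the same closure in all $X_\alpha$ with $\alpha>\beta$. Consequently,
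$$\text{each countable }Q\subseteq X\text{ has the same closure in }X\text{ as in some }X_\alpha.\tag{2}$$

**$X$ is hereditarily separable.** Let $Y\subseteq X$. Choose a countable $Q\subseteq Y$ with $\pi[Q]$ dense in $\pi[Y]$, and take $\alpha$ as in (2). If $x\in\pi[Y]\setminus N_\alpha$, then by (A) both points of $\widehat x$ lie in the $X_\alpha$-closure of $Q$. Hence, with closure taken in $X$,
$$\widehat x\subseteq\overline Q\quad\text{for all but countably many }x\in\pi[Y].\tag{3}$$
So $Q\cup(Y\setminus\overline Q)$ is a countable dense subset of $Y$.

**$X$ is CDH.** Any pair of countable dense subsets of $X$ is some $(D_\alpha,E_\alpha)$. Both sets are dense in the coarser topology of $X_{\alpha+1}$, so some $g\in G_{\alpha+1}$ maps $D_\alpha$ onto $E_\alpha$. Both $g$ and $g^{-1}$ preserve every $\mathcal B_\gamma$ with $\gamma>\alpha$. Hence $g$ is a homeomorphism of $X$.

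**$X$ is perfectly normal.** A closed subset of $X$ is separable, so by (2) it is closed in some $X_\alpha$. It is therefore an intersection of members of the countable algebra $\mathcal B_\alpha$, and hence a $G_\delta$-set.

**Metrizable subspaces are countable.** Suppose that $Y\subseteq X$ is uncountable and metrizable. Being separable, $Y$ is second countable, so every base of $Y$ contains a countable base. Hence $\{B\cap Y:B\in\mathcal B_\gamma\}$ is a base of $Y$ for some $\gamma<\omega_1$.

By (3), there is $x\in\pi[Y]\setminus N_\gamma$ with $\widehat x\subseteq\overline Y$. Write $\widehat x=\{p,p'\}$ with $p\in Y$, and choose $A\in\mathcal B$ containing $p$ but not $p'$. By the choice of $\gamma$, and by (A) applied to $\mathcal B_\gamma$, there is a clopen $U\ni x$ with $\widehat U\cap Y\subseteq A$. Then $\widehat U\setminus A$ is a neighbourhood of $p'$ that misses $Y$. This contradicts $p'\in\overline Y$.

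In particular, $X$ contains no copy of the Cantor set. Also, $X$ itself is not metrizable, so, being compact Hausdorff, it has uncountable weight. ∎

## A remark on hereditary separability

In [3], hereditary separability is deduced from Lemma 2.2 of that paper, which is stated without proof. It asserts that a space admitting a continuous, irreducible, finite-to-one map onto a hereditarily separable space is hereditarily separable. This fails in general, as the following variant of the Alexandroff duplicate shows.

Let $P\subseteq C$ be a nowhere dense Cantor set. For each $x\in P$, let $V_x$ be the union of a sequence of nonempty clopen subsets of $C$ that miss $P$ and converge to $x$. Let $Y\subseteq C\times2^P$ be the closure of the graph of
$$z\mapsto(\mathbf 1_{V_x}(z))_{x\in P},\qquad z\in C\setminus P.$$
Each $\mathbf 1_{V_x}$ is continuous except at $x$. So the fibres of $Y\to C$ over $C\setminus P$ are singletons, and their union is dense. The fibre over $x\in P$ consists of $(x,0)$ and $(x,\mathbf 1_{\{x\}})$. The projection is thus irreducible and at most two-to-one. But the points $(x,\mathbf 1_{\{x\}})$ form an uncountable discrete subspace of $Y$.

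In the proof above, property (2) takes the place of that lemma.
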